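\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[british]{babel}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Rep}{\mathscr{R}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ts}{\mathscr{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\bsf}{\mathsf{b}}
\newcommand{\esf}{\mathsf{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title[On mod $p$ representations with bounded ramification]{On mod $p$ representations with bounded ramification in characteristic $p$}
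\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the semisimple mod $p$ representations of given rank and bounded ramification of the fundamental group of a smooth variety over a finite field of characteristic $p$ are the points of an affine variety, and that only finitely many of them have prescribed Frobenius polynomials on a suitable finite set. This solves the finiteness problem which remains after the recent disproof of the Moon--Taguchi conjecture in equal characteristic. It also shows that every counterexample to that conjecture is caused by compatible systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$ with algebraic closure $\FF$. We fix a normal, projective, geometrically integral variety $X$ of dimension $d\geq 1$ over $\Fq$, a smooth dense open subscheme $U\subset X$, an effective Cartier divisor $D$ on $X$ with support in $X\setminus U$, and an integer $n\geq 1$.

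By a \emph{branch} we mean the normalisation $f\colon C\to X$ of an integral closed curve which meets $U$, together with a closed point $x\in C$ such that $f(x)\notin U$. It has a local field $E$, the completion of $\Fq(C)$ at $x$, and a multiplicity $r=\operatorname{mult}_x f^*D$. Following \cite{Hir}, we say that a continuous representation of $\pi_1(U)$ has \emph{ramification bounded by $D$} if for every branch the upper ramification groups $\Gal(E^s/E)^u$ with $u>r$ act trivially.

Our object of study is the set $\Rep=\Rep_n(U,D)$ of isomorphism classes of continuous semisimple representations $\rho\colon\pi_1(U)\to\GL_n(\FF)$ with ramification bounded by $D$. Each $\rho$ has finite image, but its field of definition is arbitrary. For $d=1$, a conjecture of Moon and Taguchi \cite[\S~4]{MT} predicted that only finitely many $\rho\in\Rep$ are geometric, i.e.\ cut out no constant field extension. (They bound the Artin conductor, which for fixed $n$ is the same kind of condition.) Luo and Xu \cite{LX} recently showed that this is false, even for $U=X$ and $n=2$. This leaves open which finiteness statement does hold in equal characteristic, and where the infinite families come from. We answer both questions, for all $d$, $n$ and $D$.

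For a closed point $y\in U$ let $P_y(\rho)=\det(Z-\rho(\Frob_y))$, where $\Frob_y$ is a geometric Frobenius element. We regard the coefficients of $P_y$ as $\FF$-valued functions on $\Rep$. Let $A$ be the $\Fq$-algebra generated by these functions and by the functions $P_y(0)^{-1}$, for all $y$, and put $\Xs=\Spec A$.

\begin{thm}\label{thm-variety}
The $\Fq$-algebra $A$ is finitely generated, and evaluation defines a bijection $\Rep\to\Xs(\FF)$. The irreducible representations are the points of an open subscheme of $\Xs$.
\end{thm}

In particular, there is one finite set of closed points whose Frobenius polynomials determine every $\rho\in\Rep$, however large its image is. Moreover, the number $N_m$ of those $\rho\in\Rep$ which are realisable over $\FF_{q^m}$ equals $\#\Xs(\FF_{q^m})$ by \cite[Lemme~6.13]{DS}. Hence $\exp(\sum N_mu^m/m)$ is a rational function by Dwork's theorem.

The finiteness statement which replaces the conjecture is the following.

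\begin{thm}\label{thm-finite}
Every Zariski dense set of closed points of $U$ contains a finite subset $\Sigma$ such that the morphism
\[
 (P_y)_{y\in\Sigma}\colon\Xs\to\prod_{y\in\Sigma}(\mathbb{A}^{n-1}\times\mathbb{G}_m)
\]
is finite. In particular, the number of $\rho\in\Rep$ with prescribed polynomials $P_y(\rho)$, $y\in\Sigma$, is finite and bounded independently of these polynomials. If $d=1$, there is an integer $b=b(U,D,n)$ such that every finite set $\Sigma$ of at least $b$ closed points has this property.
\end{thm}

To describe the infinite families, let $B$ be the coordinate ring of a smooth connected affine curve over $\Fq$, with fraction field $F$. A \emph{compatible system} over $B$ consists of polynomials $Q_y\in B[Z]$ and, for every maximal ideal $\lambda\subset B$, of a continuous representation $\rho_\lambda\colon\pi_1(U)\to\GL_n(F_\lambda)$ with ramification bounded by $D$ such that $P_y(\rho_\lambda)=Q_y$ for all $y$. We call it \emph{non-constant} if some coefficient of some $Q_y$ is transcendental over $\Fq$, and we say that it has \emph{constant determinant} if all $Q_y(0)$ are algebraic over $\Fq$. We call $\rho\in\Rep$ a \emph{reduction} of the system if there is an $\Fq$-homomorphism $s\colon B\to\FF$ with $P_y(\rho)=s(Q_y)$ for all $y$.

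\begin{thm}\label{thm-systems}
\leavevmode
\begin{enumerate}
 \item Fix a continuous character $\delta\colon\pi_1(U)\to\FF^\times$. All but finitely many $\rho\in\Rep$ with determinant $\delta$ are reductions of non-constant compatible systems with constant determinant.
 \item Let $\rho\colon\pi_1(U)\to\GL_n(k[[t]])$ be continuous with ramification bounded by $D$, where $k/\Fq$ is finite. Then the $P_y(\rho)$ define a point of $\Xs(k[[t]])$. If $\rho(\Frob_y)$ has finite order for a Zariski dense set of $y$, then the semisimplification of $\rho$ over $k((t))$ has finite image.
\end{enumerate}
\end{thm}

The first part is of interest for irreducible $\rho$. On a curve, the constituents of a geometric representation are geometric, and by class field theory their determinants lie in a finite set. Thus every failure of the Moon--Taguchi conjecture in equal characteristic is caused by compatible systems. The two parts together give an exact criterion for finiteness, which is the analogue for $\ell=p$ of de Jong's conjecture \cite{dJ} (see Corollary~\ref{cor-criterion}). We do not determine the dimension of $\Xs$, nor an explicit value of $b$.

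Let us outline the proof. In the space of continuous pseudorepresentations of $\pi_1(U)$, distinct closed points lie in distinct connected components (cf.\ \cite{Che}), so families have to be built from other objects. We use Frobenius modules, which make sense over any ring of coefficients. In section~\ref{sect-ram} we show that a bound on the ramification is a closed condition on such a family. In section~\ref{sect-bounded} we prove that a single family of finite type contains all of $\Rep$. In section~\ref{sect-reduction} we show that good reduction of a Frobenius module, at any discrete valuation of its coefficient field, can be tested on a finite set of closed points which does not depend on the valuation. This valuative criterion yields both the finite generation of $A$ and the surjectivity of $\Rep\to\Xs(\FF)$.

Theorem~\ref{thm-variety} is modelled on Deligne's affine moduli space for $\ell$-adic sheaves, which is also coordinatised by Frobenius polynomials \cite{EK}. His construction rests on the Langlands correspondence and on weights, neither of which is available here. From Deligne's theorem Hiranouchi \cite{Hir} deduced a Hermite--Minkowski theorem, which gives the finiteness of each $N_m$. For curves and varying coefficient fields, finiteness of geometric representations was known for solvable image \cite{MT}, for everywhere unramified representations with an unramified lift to characteristic zero \cite{LX}, and for coefficients of odd characteristic $\ell\neq p$ \cite{Luo}.

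Three of our tools have well-known relatives. Lemma~\ref{lem-taylor} is a variant of Fontaine's description of the last ramification break \cite[\S~1]{Fon}, and of the relation between breaks and radii of convergence for $p$-adic differential equations (see \cite{Ked}). The use of the Cartier operator to contract pole orders goes back to Anderson \cite{And}. Section~\ref{sect-reduction} is a counterpart of Tsuzuki's bound for the number of jumping points of the Newton polygon of an $F$-isocrystal on a curve \cite[\S~3]{Tsu}, which he obtains from $L$-functions.

\subsection*{Notation and conventions}
We write $K$ for the function field of $X$. All rings are commutative $\Fq$-algebras, all homomorphisms are $\Fq$-linear, and unadorned tensor products are taken over $\Fq$. We abbreviate $R_\Lambda=R\otimes\Lambda$. If $\Spec R\subset U$ is a dense affine open subscheme and $L$ is a field, then $R_L$ is a regular domain. A valuation $v$ on a field $E$ is extended to $E\otimes W$, for any $\Fq$-vector space $W$, as the minimum of the valuations of the coordinates in a basis of $W$.

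\section{Preliminaries}

In this section $V=\Spec R$ is a dense affine open subscheme of $U$.

\subsection{}
For a ring $\Lambda$ let $\sigma$ be the endomorphism $a\otimes\lambda\mapsto a^q\otimes\lambda$ of $R_\Lambda$. A \emph{Frobenius module} on $V$ over $\Lambda$ is a projective $R_\Lambda$-module $M$ of rank $n$ with a $\sigma$-linear map $\tau\colon M\to M$ whose linearisation $\sigma^*M\to M$ is bijective. The dual $M^\vee$ is a Frobenius module via $(\tau\mu)(\tau m)=\sigma(\mu(m))$.

If $y\in V$ is a closed point of degree $e$, then $\tau^e$ acts linearly on the $k(y)\otimes\Lambda$-module $M\otimes_Rk(y)$. Its characteristic polynomial $P_y(M)$ is $\sigma$-invariant, so it lies in $\Lambda[Z]$, and its constant term is a unit. These constructions commute with change of $\Lambda$.

\subsection{}\label{ss-katz}
Assume that $\Lambda$ is finite. Let $W$ be a continuous representation of $\pi_1(V)$ on a free $\Lambda$-module of rank $n$, trivialised by a finite \'etale Galois extension $R'/R$ with group $G$. Then
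\[
 M(W)=(R'\otimes W)^G,\qquad \tau(a\otimes w)=a^q\otimes w,
\]
is a Frobenius module with $R'\otimes_RM(W)=R'\otimes W$. By Katz \cite[Prop.~4.1.1]{Katz}, the functor $W\mapsto M(W)$ is an equivalence between such representations and Frobenius modules over $\Lambda$. (One applies the case $\Lambda=\Fq$ to objects with a $\Lambda$-action.) It is compatible with duals, with change of $\Lambda$ and with pullback, and $P_y(M(W))=P_y(W)$.

\subsection{}
We call a continuous representation of $\pi_1(V)$ \emph{$D$-bounded} if it satisfies the ramification condition of the introduction for all branches whose curve meets $V$.

\begin{lem}\label{lem-glue}
Let $L$ be $\FF$ or a local field and let $U=\bigcup V_i$ be a covering by dense affine open subschemes. Let $\rho_i\colon\pi_1(V_i)\to\GL_n(L)$ be $D$-bounded representations with $P_y(\rho_i)=P_y(\rho_j)$ for $y\in V_i\cap V_j$. Then there is a unique semisimple representation $\rho$ of $\pi_1(U)$ with $P_y(\rho)=P_y(\rho_i)$ for $y\in V_i$. Its ramification is bounded by $D$.
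\end{lem}
\begin{proof}
By the theorems of Chebotarev and Brauer--Nesbitt, a semisimple representation is determined by its Frobenius polynomials on any dense open subscheme. Hence the $\rho_i$ have the same semisimplification $\rho$ as representations of $\Gal(K^s/K)$. Since $\ker\rho\supset\ker\rho_i$ for all $i$, it is unramified on $U$. It satisfies the condition at every branch, because the curve of a branch meets some $V_i$.
\end{proof}

\section{Ramification in families}\label{sect-ram}

\subsection{}
Let $E=k((z))$ with $k$ finite, and let $v$ be the valuation of $E^s$ with $v(z)=1$. The Taylor expansion $a(z)\mapsto a(z+Z)$ extends uniquely to a ring homomorphism
\[
 \theta=\sum_{l\geq0}\theta_lZ^l\colon E'\to E'[[Z]],\qquad \theta_0=\id,
\]
for every finite separable extension $E'/E$. We have $\theta_1=d/dz$, and $\theta_l$ is linear over the $q^e$-th powers if $l<q^e$.

\begin{lem}\label{lem-taylor}
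Let $E'/E$ be a finite Galois extension with group $G$ and let $r\geq0$. The following are equivalent.
\begin{enumerate}
 \item $G^u=1$ for all $u>r$.
 \item $v(\theta_la)\geq v(a)-(1+r)l$ for all $a\in E'$ and $l\geq0$.
 \item For every $a\in E'$, the sequence $v(\theta_la)+(1+r)l$ is bounded below.
\end{enumerate}
\end{lem}
\begin{proof}
After enlarging $k$ we may assume that $E'/E$ is totally ramified. If $G=1$, all three conditions hold, as $\theta_l(z^j)=\binom{j}{l}z^{j-l}$. Otherwise write $E'=k((w))$, $\Oc'=k[[w]]$ and $z=\phi(w)$. Let $\pi$ be one of the elements $gw-w$, $g\neq1$, of largest valuation. By \cite[IV, \S~3, Lemma~3]{Serre}, the largest upper break $r_0$ satisfies
\[
 1+r_0=v(\pi)+\sum_{g\neq1}v(gw-w).
\]
The series $\Phi(Y)=\phi(w+Y)-z\in\Oc'[[Y]]$ has Weierstrass degree $\#G$ and vanishes at every $gw-w$. So $\Phi=\eta\cdot\prod_g(Y-(gw-w))$ for a unit $\eta\in\Oc'[[Y]]$. Hence $c=\pi\Phi'(0)$ has valuation $1+r_0$, and
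\[
 c^{-1}\Phi(\pi Y)=\frac{\eta(\pi Y)}{\eta(0)}\,Y\prod_{g\neq1}\Bigl(1-\frac{\pi Y}{gw-w}\Bigr)\in Y+Y^2\Oc'[[Y]].
\]
The reduction of this series modulo $w$ is a polynomial of degree at least $2$. Therefore the reduction of its compositional inverse $\Psi\in Z\Oc'[[Z]]$ is not a polynomial, i.e.\ infinitely many coefficients of $\Psi$ are units.

We have $\phi(w+\pi\Psi(Z))=z+cZ$, so the uniqueness of $\theta$ gives
\[
 \sum_l\theta_l(a)\,c^lZ^l=a(w+\pi\Psi(Z))\qquad\text{for }a\in k((w)).
\]
Since $w+\pi\Psi\in w(1+Z\Oc'[[Z]])$, we obtain $v(\theta_la)\geq v(a)-(1+r_0)l$. Thus (1) implies (2), which implies (3). For $a=w$ we obtain $v(\theta_lw)=v(\pi)-(1+r_0)l$ for infinitely many $l$. Thus (3) implies $r_0\leq r$.
\end{proof}

\begin{prop}\label{prop-closed}
Let $M$ be a Frobenius module on $V=\Spec R$ over a ring $\Lambda$. There is an ideal $I(M)\subset\Lambda$ with the following property. For every homomorphism $s$ from $\Lambda$ to a finite ring, the representation attached to the base change $M_s$ is $D$-bounded if and only if $s(I(M))=0$.
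\end{prop}
\begin{proof}
It suffices to treat one branch whose curve meets $V$, and then to add up the ideals. Let $E=k((z))$ and $r$ be its local field and multiplicity, and put $M_E=M\otimes_RE$. Given $l$, choose $e$ with $l<q^e$. As the linearisation of $\tau^e$ is bijective, the rule
\[
 \nabla_l(a\,\tau^em)=\theta_l(a)\,\tau^em\qquad(a\in E,\ m\in M_E)
\]
defines a $\Lambda$-linear endomorphism of $M_E$, compatible with change of $\Lambda$.

Choose finitely many $m_i\in M$ and $\mu_i\in M^\vee$ with $\sum m_i\otimes\mu_i=\id_M$. Choose $c\geq0$ such that all $\mu_i(\tau m_j)$ and $(\tau\mu_i)(m_j)$ have valuation at least $-c$ in $E\otimes\Lambda$. The inequalities
\begin{equation}\label{eq-taylor}
 v\bigl(\mu_i(\nabla_lm_j)\bigr)\geq-(1+r)l-2c\qquad\text{for all }i,j,l
\end{equation}
express the vanishing of certain Laurent coefficients in $k\otimes\Lambda$. Let $I\subset\Lambda$ be generated by the coordinates of these coefficients. Then $s(I)=0$ if and only if \eqref{eq-taylor} holds for $M_s$.

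So assume that $\Lambda$ is finite and $M=M(W)$. Let $E'/E$ be the extension cut out by $W$, with group $G$. Then $M_E=(E'\otimes W)^G$. On this module $\nabla_l=\theta_l\otimes1$, because the coordinates of $\tau^em$ are $q^e$-th powers. From $\tau m_j=\sum_i\mu_i(\tau m_j)m_i$ we get
\[
 q\min_jv(m_j)\geq\min_jv(m_j)-c,
\]
so $v(m_j)\geq-c$. In the same way $v(\mu_i)\geq-c$ in $E'\otimes W^\vee$. Hence condition (2) of Lemma~\ref{lem-taylor} implies \eqref{eq-taylor}.

Conversely, assume \eqref{eq-taylor}. Since $\nabla_lm_j=\sum_i\mu_i(\nabla_lm_j)m_i$, the coordinates of the $m_j$ satisfy the bound in condition (3) of the lemma. The elements satisfying this bound form an $E$-subalgebra of $E'$, as $\theta$ is a ring homomorphism. It remains to see that the coordinates generate $E'$. If $g\in G$ fixes them, then $g\otimes1$, and hence $1\otimes g$, fixes every $m_j$. As the $m_j$ generate $E'\otimes W$ over $E'\otimes\Lambda$, the element $g$ acts trivially on $W$. So $g=1$.
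\end{proof}

\section{A family of finite type}\label{sect-bounded}

We call a finite Galois extension $K'/K$ \emph{admissible} if it is unramified over $U$ and has ramification bounded by $D$. The constants in this section do not depend on $K'$, and in particular not on its degree.

\subsection{}\label{ss-small}
Let $V=\Spec R\subset U$ be a dense affine open subscheme with \'etale coordinates $x_1,\dots,x_d\in R$. For $a\in K'$ let $\deg a$ be the maximum of $0$ and of the numbers $-v(a)$, where $v$ runs through the extensions to $K'$ of the normalised valuations $v_\Gamma$ of the finitely many prime divisors $\Gamma\subset X\setminus V$. The function $\deg$ is Galois invariant and satisfies
\[
 \deg(a+b)\leq\max(\deg a,\deg b),\quad\deg(ab)\leq\deg a+\deg b,\quad\deg(a^p)=p\deg a.
\]
We extend it to $K'\otimes W$ as the maximum over the coordinates. Since $X$ is normal and proper, the space $R_{\leq c}=\{a\in R\mid\deg a\leq c\}$ has finite dimension.

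\begin{lem}\label{lem-derivation}
For every derivation $\partial$ of $K$ there is a constant $c$ such that $\deg(\partial a)\leq\deg a+c$ for all admissible $K'$ and all $a\in K'$.
\end{lem}
\begin{proof}
Fix $\Gamma$, let $t$ be a uniformiser of $\Oc_{X,\Gamma}$ and let $\Oc'$ be the integral closure of $\Oc_{X,\Gamma}$ in $K'$. By the Leibniz rule it suffices to find $c$, independent of $K'$, with $t^c\partial\Oc'\subset\Oc'$. If $\Gamma$ meets $U$, this is clear since $\Oc'$ is \'etale over $\Oc_{X,\Gamma}$.

Otherwise choose a smooth affine open subscheme $X'=\Spec S$ meeting $\Gamma$, with \'etale coordinates $t_1,\dots,t_d$, such that $t=t_1+\dots+t_d$ defines $\Gamma\cap X'$. We may assume that $X'\cap U=\{t\neq0\}$ and that $D|_{X'}$ is the divisor of $t^m$. It is enough to treat $\partial=\partial/\partial t_i$, and we claim that $c=m+1$ works.

Let $a\in\Oc'$. After shrinking $X'$ we may assume that $a$ lies in the integral closure $S'$ of $S$ in $K'$. Since $S'[1/t]$ is finite \'etale over $S[1/t]$, it contains $b=t^{m+1}\partial a$. So the characteristic polynomial $\chi$ of $b$ has coefficients in $S[1/t]$.

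Let $x\in\Gamma\cap X'$ be a closed point, and for $j\neq i$ let $g_j$ be the minimal polynomial of $t_j(x)$ over $\Fq$. The equations $g_j(t_j)=0$ define a smooth curve through $x$ on which $t$ is a uniformiser. This gives a branch of multiplicity $m$ with local field $E=k(x)((t))$, and $S\to E$ intertwines $\partial$ and $d/dt$. By \'etaleness, so does $S'[1/t]\to S'\otimes_SE$. The target is a product of Galois extensions of $E$ with upper breaks at most $m$, and the image of $a$ is integral over $k(x)[[t]]$. By Lemma~\ref{lem-taylor}~(2) with $l=1$, the image of $b$ is integral as well. Hence the coefficients of $\chi$ map to $k(x)[[t]]$. As this holds for all $x$, they have no pole along $\Gamma$. Thus $b\in\Oc'$.
\end{proof}

\begin{lem}\label{lem-dual-basis}
There is a constant $c$ with the following property. Let $K'$ be admissible with group $G$ and let $R'$ be the integral closure of $R$ in $K'$. Then there are finitely many elements $a_j,b_j,u\in R'$ of degree at most $c$ such that
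\[
 \Tr_{R'/R}(u)=1,\qquad \sum_ja_j\,g(b_j)=\begin{cases}1&\text{if }g=1,\\0&\text{if }g\in G\setminus\{1\}.\end{cases}
\]
\end{lem}
\begin{proof}
Every element $a$ of an \'etale $R$-algebra has a unique expansion
\[
 a=\sum_\alpha x^\alpha C_\alpha(a)^p,\qquad\alpha\in\{0,\dots,p-1\}^d.
\]
The maps $C_\alpha$ are additive, commute with homomorphisms of \'etale $R$-algebras, and satisfy $C_\alpha(b^pa)=bC_\alpha(a)$. We have $\partial^\beta a=\sum_\alpha\partial^\beta(x^\alpha)C_\alpha(a)^p$, and the matrix $(\partial^\beta x^\alpha)$ is triangular with diagonal entries $\alpha!\neq0$. So $C_\alpha(a)^p$ is a fixed $R$-linear combination of the $\partial^\beta a$. By Lemma~\ref{lem-derivation} there is a constant $c_1$ with
\[
 \deg C_\alpha(a)\leq p^{-1}\deg a+c_1\qquad\text{for all }a\in R'.
\]

The condition on $a_j,b_j$ says that $\sum a_j\otimes b_j$ is the idempotent $\varepsilon\in R'\otimes_RR'\cong\prod_GR'$ belonging to $g=1$. Since $R'/R$ is \'etale and Galois, elements $a_j,b_j,u$ as required exist with degree at most $m$, for some $m$ depending on $K'$. Now $\Tr C_0(u)=C_0(\Tr u)=1$. Moreover $\varepsilon=\varepsilon^p$, so
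\[
 \varepsilon=C_0(\varepsilon)=\sum_{j,\alpha,\beta}C_0(x^{\alpha+\beta})\,C_\alpha(a_j)\otimes C_\beta(b_j).
\]
Thus $m$ can be replaced by $m/p+c_2$, where $c_2=c_1+\max\deg C_0(x^{\alpha+\beta})$. By iterating this we reach $m\leq2c_2+1$.
\end{proof}

\subsection{}
Let $c$ be as in Lemma~\ref{lem-dual-basis} and put $N=n\dim R_{\leq5c}$. For a ring $\Lambda$, let $\Ts_V(\Lambda)$ be the set of triples $(\esf,\bsf,\bsf')$ of $N\times N$ matrices with entries in $R_{\leq5qc}\otimes\Lambda$ such that
\begin{equation}\label{eq-matrices}
\begin{gathered}
 \esf^2=\esf,\qquad\det(1+Z\esf)=(1+Z)^n,\qquad\bsf\bsf'=\esf,\qquad\bsf'\bsf=\sigma(\esf),\\
 \esf\bsf=\bsf=\bsf\sigma(\esf),\qquad\sigma(\esf)\bsf'=\bsf'=\bsf'\esf.
\end{gathered}
\end{equation}
This is an affine scheme of finite type over $\Fq$. Each $\Lambda$-point defines a Frobenius module $\esf R_\Lambda^N$ with $\tau(m)=\bsf\sigma(m)$.

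\begin{prop}\label{prop-bounded}
Let $\Lambda=k[t]/(t^h)$ with $k$ finite and $h\geq1$. Let $W=\Lambda^n$ be a continuous representation of $\pi_1(U)$ with ramification bounded by $D$. Then $M(W)$ is isomorphic to the Frobenius module of a point of $\Ts_V(\Lambda)$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem-dual-basis} to the field cut out by $W$, and write $M=M(W)$. Let $w_1,\dots,w_n$ be a basis of $W$ with dual basis $w_1^*,\dots,w_n^*$. The elements
\[
 m_{jl}=\sum_{g\in G}gb_j\otimes gw_l\in M,\qquad\mu_{jl}=\sum_{g\in G}gb_j\otimes gw_l^*\in M^\vee
\]
have degree at most $c$ and satisfy $w_l=\sum_ja_jm_{jl}$ and $w_l^*=\sum_ja_j\mu_{jl}$. We insert this into the identity $\id=\sum w_l\otimes w_l^*$ in $R'\otimes_R\operatorname{End}(M)$, and apply the $R$-linear retraction $R'\to R$, $a\mapsto\Tr(ua)$. This gives
\begin{equation}\label{eq-identity}
 \id_M=\sum_{j,j',l}\Tr(ua_ja_{j'})\,m_{jl}\otimes\mu_{j'l}.
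\end{equation}

In particular the $\mu_{jl}$ generate $M^\vee$. Since $K\otimes\Lambda$ is local, $n$ of them form a basis of $M^\vee\otimes_RK$. These embed the $\Lambda$-module $M_{\leq4c}$ of elements of degree at most $4c$ into $(R_{\leq5c}\otimes\Lambda)^n\cong\Lambda^N$. As $\Lambda$ is a quotient of a principal ideal domain, $M_{\leq4c}$ has $N$ generators $m_1,\dots,m_N$. So \eqref{eq-identity} can be rewritten as $\id_M=\sum_{i=1}^Nm_i\otimes\mu_i$ with $\deg\mu_i\leq c$. Then also $\id_M=\sum\tau m_i\otimes\tau\mu_i$.

These two identities show that the matrices
\[
 \esf=\bigl(\mu_i(m_j)\bigr),\qquad\bsf=\bigl(\mu_i(\tau m_j)\bigr),\qquad\bsf'=\bigl((\tau\mu_i)(m_j)\bigr)
\]
satisfy \eqref{eq-matrices}, and that $m\mapsto(\mu_i(m))_i$ is an isomorphism of Frobenius modules $M\to\esf R_\Lambda^N$. All entries have degree at most $5qc$.
\end{proof}

\subsection{}\label{ss-family}
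We now fix a finite covering $U=\bigcup V_i$ by subschemes as in (\ref{ss-small}). Let $M_i$ be the tautological Frobenius module on $V_i$ over the coordinate ring of $\prod_i\Ts_{V_i}$. We define
\[
 \Ts=\Spec\Lambda\subset\prod_i\Ts_{V_i}
\]
as the reduced closed subscheme cut out by the ideals $I(M_i)$ of Proposition~\ref{prop-closed} and by the equations $P_y(M_i)=P_y(M_j)$ for $y\in V_i\cap V_j$. For every closed point $y\in U$ we obtain a polynomial $P_y\in\Lambda[Z]$.

By (\ref{ss-katz}) and Lemma~\ref{lem-glue}, every $s\in\Ts(\FF)$ determines a unique $\rho_s\in\Rep$ with $P_y(\rho_s)=s(P_y)$ for all $y$. By Proposition~\ref{prop-bounded} with $h=1$, the map $\Ts(\FF)\to\Rep$ is surjective. Since $\Lambda$ is reduced and finitely generated, it embeds into the ring of functions on $\Ts(\FF)$. Hence $A$ is identified with the subalgebra of $\Lambda$ generated by the coefficients of the $P_y$ and by the $P_y(0)^{-1}$.

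\section{Good reduction of Frobenius modules}\label{sect-reduction}

Let $V=\Spec R$ be a dense affine open subscheme of $U$. For a field $\kappa$, we say that $f\in R_\kappa$ is \emph{invertible at} a closed point $y\in V$ if its image in $k(y)\otimes\kappa$ is a unit.

\begin{lem}\label{lem-points}
Let $H\subset R$ be a subspace of finite dimension and let $\Sigma_0$ be a Zariski dense set of closed points of $V$. There is a finite subset $\Sigma\subset\Sigma_0$ such that, for every field $\kappa$, every non-zero $f\in H\otimes\kappa$ is invertible at some $y\in\Sigma$. If $d=1$, every set $\Sigma$ of sufficiently large cardinality has this property.
\end{lem}
\begin{proof}
The element $f$ fails to be invertible at $y$ if and only if the norm of $f(y)$ from $k(y)\otimes\kappa$ to $\kappa$ vanishes. This defines a closed subscheme $Z_y$ of the projective space of lines in $H$. If $\kappa$ is finite and $f\neq0$, the norm of $f$ from $R_\kappa$ to $R$ is non-zero. It is then non-zero at some $y\in\Sigma_0$, and $f$ is invertible at $y$. So $\bigcap_{y\in\Sigma_0}Z_y$ has no closed point, and already a finite subintersection is empty. If $d=1$, the number of zeros of a non-zero element of $H\otimes\bar\kappa$ is bounded in terms of $H$.
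\end{proof}

\begin{prop}\label{prop-reduction}
Let $M$ be a Frobenius module on $V$ over a field $L$, and let $\Sigma_0$ be a Zariski dense set of closed points of $V$. There is a finite subset $\Sigma\subset\Sigma_0$ with the following property. Let $\Oc$ be any discrete valuation ring with fraction field $L$ such that
\[
 P_y(M)\in\Oc[Z]\quad\text{and}\quad P_y(M)(0)\in\Oc^\times\qquad\text{for all }y\in\Sigma.
\]
Then $M$ is the base change of a Frobenius module over $\Oc$. If $d=1$, every set $\Sigma$ of sufficiently large cardinality has this property.
\end{prop}
\begin{proof}
We first choose a cyclic vector. Let $\Kc$ be the fraction field of $R_L$, and let $e_1,\dots,e_n\in M$ be a basis of $M_\Kc=M\otimes_{R_L}\Kc$. For $m=\sum\xi_ie_i$ with $\xi_i\in R$ we have
\[
 m\wedge\tau m\wedge\dots\wedge\tau^{n-1}m=\sum_{i_0,\dots,i_{n-1}}\xi_{i_0}\xi_{i_1}^q\cdots\xi_{i_{n-1}}^{q^{n-1}}\;e_{i_0}\wedge\tau e_{i_1}\wedge\dots\wedge\tau^{n-1}e_{i_{n-1}}.
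\]
The monomials in the $\xi_i$ are pairwise distinct. Some coefficient is non-zero, because $(\tau^je_i)_i$ is a basis for every $j$. As $R$ is infinite, we find $m\in M$ such that $m,\tau m,\dots,\tau^{n-1}m$ is a basis of $M_\Kc$. Write
\[
 \tau^nm=\sum_{i=0}^{n-1}a_i\,\tau^im,\qquad a_i\in\Kc,\quad a_0\neq0,
\]
and let $\bsf$ be the companion matrix which represents $\tau$ in this basis. Choose a non-zero $h\in R_L$ such that this is a basis of $M[1/h]$ and such that all $ha_i$ lie in $R_L$. Let $f$ be the product of $h$ and the non-zero $ha_i$. We choose $H$ with $f\in H\otimes L$, and take $\Sigma$ as in Lemma~\ref{lem-points}.

Now let $\Oc$ be as in the statement, with uniformiser $t$ and residue field $\kappa$. The localisation $\Oc_\Kc$ of $R_\Oc$ at the prime ideal $(t)$ is a discrete valuation ring. Its valuation $v$ is $\sigma$-invariant and extends that of $L$. We claim that $\bsf\in\GL_n(\Oc_\Kc)$.

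The reduction of $t^{-v(f)}f$ is a non-zero element of $H\otimes\kappa$, so it is invertible at some $y\in\Sigma$. Let $e=\deg y$, extend the valuation of $L$ to $\bar L$, and let $y_j=y_0\circ\sigma^j\colon R_L\to\bar L$, for $0\leq j<e$, be the $L$-homomorphisms above $y$. We have $v(g(y_j))\geq v(g)$ for all $g\in R_L$. Equality holds for $g=f$, and hence for all factors of $f$. Therefore $h(y_j)\neq0$ and
\begin{equation}\label{eq-generic}
 v(a_i(y_j))=v(a_i)\qquad\text{for all }i,j.
\end{equation}
Moreover, $P_y(M)$ is the characteristic polynomial of $\bsf(y_0)\cdots\bsf(y_{e-1})$. Taking determinants, we get $v(a_0)=0$.

Suppose that $\nu=\min_iv(a_i)/(n-i)$ is negative. Let $l$ be the least index attaining this minimum and choose $\gamma\in\bar L$ with $v(\gamma)=\nu$. If we rescale the $i$-th basis vector by $\gamma^{-i}$, then $\bsf(y_j)$ becomes $\gamma\bsf_j$, where $\bsf_j$ is the companion matrix with the integral entries $a_i(y_j)\gamma^{i-n}$. By \eqref{eq-generic}, the reductions of all $\bsf_j$ preserve the span of the basis vectors with index $l,\dots,n-1$ and are invertible on it. So $\bsf_0\cdots\bsf_{e-1}$ has an eigenvalue which is a unit. Then $P_y(M)$ has a root of valuation $e\nu<0$, a contradiction. This proves the claim.

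Let $\mathcal{L}$ be the $\Oc_\Kc$-span of $m,\dots,\tau^{n-1}m$ and put $\Mc=M\cap\mathcal{L}$. This is a finitely generated reflexive $R_\Oc$-module with $\Mc[1/t]=M$ and $\Mc_{(t)}=\mathcal{L}$. Indeed, it is the reflexive hull of any finitely generated submodule with these two localisations. As $R$ is smooth, $\sigma$ is flat, so $\sigma^*\Mc$ is reflexive too. By the claim, the linearisation $\sigma^*\Mc\to\Mc$ of $\tau$ is an isomorphism in codimension one. Hence it is an isomorphism.

It remains to show that $\Mc$ is projective, i.e.\ that its $n$-th Fitting ideal $J$ is the unit ideal. This ideal contains a power of $t$, is not contained in $(t)$, and is generated by $\sigma^j(J)$ for every $j$. Let $\bar J\neq0$ be the ideal which it generates in $R_{\bar\kappa}$. The image of $\sigma^j$ on $R_{\bar\kappa}$ consists of $q^j$-th powers, so $\bar J$ is generated by $q^j$-th powers. If $\bar J$ were contained in a maximal ideal $\mathfrak{m}$, it would lie in $\bigcap_j\mathfrak{m}^{q^j}=0$. Thus $J+(t)=(1)$, and therefore $J=(1)$.
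\end{proof}

\section{The variety of representations}

\subsection{}\label{ss-criterion}
We keep the notation of (\ref{ss-family}). Let $\Lambda_j$ be the quotients of $\Lambda$ by its minimal primes and let $L_j$ be their fraction fields, so that $A\subset\prod_jL_j$. Let $\Sigma_0$ be a Zariski dense set of closed points of $U$. We apply Proposition~\ref{prop-reduction} to each $M_i\otimes_\Lambda L_j$ and $\Sigma_0\cap V_i$, and let $\Sigma$ be the union of the resulting finite sets. If $d=1$, the sets $U\setminus V_i$ are finite, so we may take for $\Sigma$ any finite set of sufficiently large cardinality.

Let $A_\Sigma\subset A$ be generated by the coefficients of $P_y$ and by $P_y(0)^{-1}$ for $y\in\Sigma$. By construction the following holds.
\begin{itemize}
 \item[$(\ast)$] If a discrete valuation ring $\Oc$ with fraction field $L_j$ contains the image of $A_\Sigma$, then every $M_i\otimes_\Lambda L_j$ comes from a Frobenius module $\Mc_i$ over $\Oc$. In particular, $\Oc$ contains the image of $A$.
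\end{itemize}
We shall use that a noetherian local domain which is not a field is dominated by a discrete valuation ring of any given finitely generated extension of its fraction field \cite[Prop.~7.1.7]{EGA}.

\begin{prop}\label{prop-finite}
The algebra $A$ is finite over $A_\Sigma$. In particular, $A$ is finitely generated and Theorem~\ref{thm-finite} holds.
\end{prop}
\begin{proof}
Let $S_j$ be the image of $A_\Sigma$ in $L_j$. If $a\in L_j$ is not integral over $S_j$, then $a^{-1}$ lies in a maximal ideal of $S_j[a^{-1}]$. So some discrete valuation ring of $L_j$ contains $S_j$ but not $a$. By $(\ast)$, the image of $A$ therefore lies in the integral closure of $S_j$ in $L_j$. This closure is finite over $S_j$, since $S_j$ is a finitely generated algebra and $L_j$ is a finitely generated field. Hence $A$ is a submodule of a finite $A_\Sigma$-module. The assertion about the number of representations follows because $\Rep\to\Xs(\FF)$ is injective by Lemma~\ref{lem-glue}.
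\end{proof}

\begin{prop}\label{prop-surjective}
The map $\Rep\to\Xs(\FF)$ is bijective.
\end{prop}
\begin{proof}
Only surjectivity remains. A homomorphism $\varphi\colon A\to\FF$ factors through the image $A_j$ of $A$ in some $\Lambda_j$. If $A_j$ is a field, then $\varphi$ extends to $\Lambda_j$, and we conclude by (\ref{ss-family}).

Otherwise let $\mathfrak{m}\subset A_j$ be the kernel of $\varphi$, and choose a discrete valuation ring $\Oc$ of $L_j$ dominating $(A_j)_{\mathfrak{m}}$. The Frobenius modules $\Mc_i$ given by $(\ast)$ descend to a finitely generated subalgebra $\Lambda'\subset\Oc$. We may assume that $\Lambda'$ contains $A_j$ and has fraction field $L_j$. Then $P_y(\Mc_i)$ is the image of $P_y$ in $A_j[Z]$.

The schemes $\Spec\Lambda'$ and $\Spec\Lambda_j$ have a common dense open subscheme over which $\Mc_i$ and $M_i$ are isomorphic. By Proposition~\ref{prop-closed}, the ideal $I(\Mc_i)\subset\Lambda'$ vanishes at all closed points of this subscheme, so it is zero. Since $\mathfrak{m}\Lambda'\neq\Lambda'$, we can extend $\varphi$ to a homomorphism $s\colon\Lambda'\to\FF$, whose image is finite. The representations attached to the $\Mc_{i,s}$ are $D$-bounded and have the Frobenius polynomials $\varphi(P_y)$. By Lemma~\ref{lem-glue} they define an element of $\Rep$ which maps to $\varphi$.
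\end{proof}

The next lemma completes the proof of Theorem~\ref{thm-variety}.

\begin{lem}\label{lem-open}
The reducible representations are the $\FF$-points of a closed subscheme of $\Xs$.
\end{lem}
\begin{proof}
We indicate the rank by an index. For $0<m<n$, the reduced ring $A_m\otimes A_{n-m}$ is a ring of functions on $\Rep_m\times\Rep_{n-m}$. So the direct sum defines a morphism $\Xs_m\times\Xs_{n-m}\to\Xs_n$, given by a factorisation $P_y=P_y'P_y''$. The coefficients of $P'_y$ and $P''_y$ are integral over those of $P_y$. We also have $P_y'(0)^{-1}=P_y''(0)P_y(0)^{-1}$, and likewise for $P''_y(0)^{-1}$. Hence the morphism is finite and has closed image.
\end{proof}

\section{Compatible systems}

\begin{proof}[Proof of Theorem~\ref{thm-systems}]
For (1), consider the closed subset of $\Ts_\FF$ on which $\det\rho_s=\delta$. It has finitely many irreducible components. Those which map to a single point of $\Xs_\FF$ account for finitely many elements of $\Rep$.

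Any other $\rho$ with determinant $\delta$ equals $\rho_s$ for a point $s$ on a component which also contains a point $s'$ with $\rho_{s'}\not\cong\rho$. Join $s$ and $s'$ by an irreducible curve in this component, and let $\Spec B$ be the normalisation of its image in $\Ts$. Let $Q_y\in B[Z]$ be the image of $P_y$. Then all $Q_y(0)$ are algebraic over $\Fq$, some coefficient of some $Q_y$ is not, and $s$ lifts to a homomorphism $B\to\FF$.

For a maximal ideal $\lambda\subset B$, the Frobenius modules $M_i\otimes_\Lambda B/\lambda^h$, $h\geq1$, define a continuous representation of $\pi_1(V_i)$ over the completion of $B$ at $\lambda$. It has the Frobenius polynomials $Q_y$, and it is $D$-bounded by Proposition~\ref{prop-closed}. Lemma~\ref{lem-glue} now provides $\rho_\lambda$.

For (2), consider for each $i$ and $h$ the points of $\Ts_{V_i}(k[t]/(t^h))$ whose Frobenius module is isomorphic to $M(\rho\bmod t^h)$. These sets are finite, and they are non-empty by Proposition~\ref{prop-bounded}. So their inverse limit over $h$ is non-empty, and we obtain a $k[[t]]$-point of $\prod_i\Ts_{V_i}$. It satisfies the equations of (\ref{ss-family}) modulo every $t^h$. As $k[[t]]$ is reduced, it is a point of $\Ts$. It induces a homomorphism $A\to k[[t]]$ which maps $P_y$ to $P_y(\rho)$.

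Suppose that $\rho(\Frob_y)$ has finite order for all $y$ in a Zariski dense set $\Sigma_0$, and choose $\Sigma\subset\Sigma_0$ as in (\ref{ss-criterion}). Then $A_\Sigma$ maps to $k$. By Proposition~\ref{prop-finite}, so does $A$. Thus $\rho$ and $(\rho\bmod t)\otimes_kk((t))$ have the same Frobenius polynomials, and hence the same semisimplification.
\end{proof}

\begin{cor}\label{cor-criterion}
For a continuous character $\delta\colon\pi_1(U)\to\FF^\times$ the following are equivalent.
\begin{enumerate}
 \item Only finitely many irreducible $\rho\in\Rep$ have determinant $\delta$.
 \item For every finite subfield $k\subset\FF$ containing $\Fq$, every continuous representation $\pi_1(U)\to\GL_n(k[[t]])$ with determinant $\delta$, ramification bounded by $D$ and absolutely irreducible reduction has finite image.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) fails, then by Theorem~\ref{thm-systems}~(1) some irreducible $\rho$ with determinant $\delta$ is the reduction, along $s\colon B\to\FF$, of a non-constant compatible system with constant determinant. For $\lambda=\ker s$, a stable lattice in $\rho_\lambda$ violates (2).

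Conversely, assume (1) and let $\rho$ be as in (2). By Theorem~\ref{thm-systems}~(2) it defines a homomorphism $A\otimes k\to k[[t]]$, whose image $S$ is a finitely generated domain. The $k$-homomorphisms $S\to\FF$ give distinct elements of $\Rep$ with determinant $\delta$. By Lemma~\ref{lem-open}, the irreducible ones are the points of an open subscheme of $\Spec S$. This subscheme is non-empty, since it contains the reduction of $\rho$, and it is finite by (1). Hence $S=k$. So $\rho$ is isomorphic over $k((t))$ to the scalar extension of its reduction, and has finite image.
\end{proof}

\end{document}
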